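# n bidders are worth eⁿ: the optimal revenue guarantee under unknown correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller has one item and $n$ bidders. She knows the bidders' common marginal value distribution, or only its mean and range, and nothing about the dependence. She cannot guarantee more than the mean value $\mu$. The auctions previously shown to be optimal, within restricted classes, fall short of $\mu$ by order $1/n$ or more. The optimum over all dominant-strategy mechanisms was unknown. We determine its shortfall asymptotically, including the leading constant. For values in $[0,1]$ with known mean, it is $(1+o(1))(1-\mu)e^{-n}$. For every marginal, an explicit auction with $n$ bidders guarantees as much as a second-price auction with $(1-o(1))e^n$ bidders, and this number is sharp. The starting point is Wang's theorem that arbitrary e-values can only be merged by averaging.

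## 1. The problem and previous results

A *mechanism* is a Borel, possibly randomized, single-item auction that is dominant-strategy truthful and ex post individually rational for risk-neutral bidders. By Myerson [11], we may take it to be an allocation rule $q:\mathbb R_+^n\to[0,1]^n$ with $\sum_iq_i\le1$ and $q_i$ nondecreasing in $v_i$, together with the payments

$$p_i(v)=\int_0^{v_i}\big(q_i(v)-q_i(s,v_{-i})\big)\,ds. \tag{1}$$

Write $R=\sum_ip_i$ for the revenue and $\bar v=\frac1n\sum_iv_i$ for the average value. A mechanism is *standard* if it allocates only to highest bidders.

The seller maximizes $\inf_G\mathbb E_GR$. We denote the supremum over mechanisms by

- $V_n(F)$ when $G$ ranges over all joint laws whose marginals all equal $F$, a law on $\mathbb R_+$ with finite mean $\mu$;
- $W_n(\mu)$ when $G$ ranges over all laws on $[0,1]^n$ whose marginal means all equal $\mu$.

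Both are at most $\mu$, because all values may coincide.

**Known marginals.** This is the auction version of Carroll's model [5]. Bei, Gravin, Lu and Tang [2] obtained a 4.78-approximation by sequential posted prices. He and Li [8] proved that the second-price auction is asymptotically optimal. With $N$ bidders its guarantee is

$$S_N(F)=\frac{N}{N-1}\int_0^{1-1/N}F^{-1}(u)\,du,$$

a formula that we use for all real $N>1$. Under regularity conditions, He and Li [8] and Zhang [14] proved that second-price auctions with random reserves are optimal among standard mechanisms. Zhang removed the restriction to standard mechanisms for $n=2$. He, Li and Zhong [9] extended the $O(1/n)$ bound on the shortfall to combinatorial auctions.

**Known means.** Koçyiğit, Iyengar, Kuhn and Wiesemann [10] found the best standard mechanism. Che [6] found the best "competitive" mechanism, and showed by example that his result does not extend to all Bayesian mechanisms. Suzdaltsev [12] found the best deterministic mechanism. Its shortfall is $(1-\mu)/(n-1)$ for large $n$.

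Recently, Bachrach, Chen, Talgam-Cohen, Yang and Zhang [1] solved the unrestricted problem for a different kind of information, the expected highest or second-highest value. They note that the results for known marginals and known means remain confined to restricted classes. To my knowledge, no rate better than $1/n$ was known in either model.

## 2. New results

Let $H_m=1+\frac12+\dots+\frac1m$ and

$$\bar\rho_n=\frac1{n-1}\exp\Big(-n+\frac{nH_{n-1}}{n-1}\Big).$$

Both $H_m-\ln m$ and $H_m/m$ decrease in $m$. Hence $e^n\bar\rho_n\le e^3\bar\rho_3<5$ for $n\ge3$.

**Theorem 1 (earning the average bid).** For $n\ge3$ there are numbers $\rho_n\le\bar\rho_n$ with

$$\rho_n=\big(1+O(n^{-1/2}\log n)\big)e^{-n}$$

such that, for every $t>0$, an explicit mechanism satisfies

$$t-R(v)\le\frac{1+\rho_n}{n}\sum_{i=1}^n(t-v_i)_+\qquad\text{for all }v\in\mathbb R_+^n. \tag{2}$$

No mechanism satisfies (2) with $\rho_n$ replaced by a number below $e^{-n}$.

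**Theorem 2 (known mean).** For $n\ge3$ and $(n+1)e^{-n}\le\mu<1$,

$$e^{-n}(1-\mu)\le\mu-W_n(\mu)\le\rho_n(1-\mu).$$

The first inequality holds even if Bayesian mechanisms are allowed.

Call $F$ *smooth* if it is of one of the following two types.

- **(B)** $F$ is concentrated on a bounded interval $(\omega_0,\omega]$ and has a positive continuous density $f$ on $(\omega_0,\omega)$. An atom at $\omega$ is allowed.
- **(U)** $F$ is concentrated on $(\omega_0,\infty)$ with a positive continuous density $f$, and $x^pf(x)$ is eventually nonincreasing for some $p>2$.

This covers the uniform, beta, exponential, gamma, lognormal and finite-mean Pareto laws. Put

$$\Lambda_F(\alpha)=\int_{1-\alpha}^1\big(F^{-1}(u)-\mu\big)\,du,\qquad\text{so that}\qquad \mu-S_{1/\alpha}(F)=\frac{\Lambda_F(\alpha)}{1-\alpha}.$$

**Theorem 3 (known marginal).** For $n\ge3$ and every $F$,

$$V_n(F)\ge S_{1+1/\rho_n}(F).$$

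No $N>1+e^n$ satisfies $V_n(F)\ge S_N(F)$ for all $F$. For every smooth $F$, as $n\to\infty$,

$$\mu-V_n(F)\sim\Lambda_F(e^{-n})\sim\mu-S_{e^n}(F).$$

For type (B), these quantities are asymptotic to $(\omega-\mu)e^{-n}$.

For example, the optimal shortfall is asymptotic to $e^{-n}/2$ for the uniform law on $[0,1]$, and to $ne^{-n}$ for the unit exponential law. The bound $\bar\rho_n$ also gives large gains in small markets, for every $F$:

| Bidders in our auction | 3 | 4 | 5 | 10 | 20 |
|---|---|---|---|---|---|
| Second-price bidders matched | 5 | 15 | 44 | 8,500 | $2\cdot10^8$ |

**Theorem 4 (standard mechanisms are suboptimal).**

1. For each smooth $F$ there is $c_F>0$ such that, for all $n\ge2$, no standard mechanism guarantees more than $\mu-c_F/n$.
2. In the known-mean model, for every $n\ge3$ and $\frac12\le\mu<1$, the best standard guarantee is strictly below $W_n(\mu)$.

These results settle the optimal rate and its constant. They do not in general identify an exactly optimal mechanism for a fixed $n$.

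## 3. The merging principle

An *e-value* is a nonnegative random variable with mean at most 1. Wang [13] proved that any increasing function that turns arbitrarily dependent e-values into an e-value is dominated by a weighted average of its inputs and the constant 1. His idea is to use duality and a minimax exchange to replace guarantees for all marginals and all couplings by one pointwise affine bound.

In our problem the normalized deficits $(1-v_i)/(1-\mu)$ are e-values. A mechanism guarantees $\mu-\rho(1-\mu)$ exactly when it merges them into the e-value $(1-R)/((1+\rho)(1-\mu))$. So we should look for an auction whose deficit is dominated by a multiple of the average deficit, which is inequality (2).

Dual certificates for auctions also appear in [6, 8, 12]. We need a version of Wang's principle in which revenue need not be monotone and the mechanism may initially depend on the marginal.

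**Proposition 5.** For $\rho>0$, the following are equivalent.

- (a) $V_n(F)\ge\mu-\rho(1-\mu)$ for every $F$ on $[0,1]$.
- (b) For all $t,\delta>0$, some mechanism satisfies $t-R(v)\le\frac{1+\rho}n\sum_i(t-v_i)_++\delta$ for all $v\in\mathbb R_+^n$.
- (c) $V_n(F)\ge S_{1+1/\rho}(F)$ for every $F$.

*Proof.* (a)⇒(b). By scaling, take $t=1$. Let $T=\{0,1/m,\dots,1\}$. The truthful, individually rational mechanisms on $T^n$ with payments in $[0,1]$ form a compact polytope $\mathcal P$.

Take any law $G$ on $T^n$. Randomly permuting the bidders makes its marginals equal, and a mechanism can perform this permutation itself. So (a) gives

$$\max_{\mathcal P}\ \mathbb E_G\big[R-\bar v+\rho(1-\bar v)\big]\ge0.$$

By the minimax theorem, a single member of $\mathcal P$ satisfies $R\ge\bar v-\rho(1-\bar v)$ on all of $T^n$.

Extend its allocation rule to $\mathbb R_+^n$ by rounding bids down to $T$. Summing the adjacent downward incentive constraints shows that the payments (1) are at least the grid payments. This proves (b) with $\delta=(1+\rho)/m$.

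(b)⇒(c). Put $\alpha=\rho/(1+\rho)$ and $t=F^{-1}(1-\alpha)$. The case $t=0$ is trivial. Otherwise, under every coupling,

$$\mathbb ER+\delta\ge t-\frac1{1-\alpha}\int_0^{1-\alpha}\big(t-F^{-1}(u)\big)\,du=S_{1/\alpha}(F).$$

(c)⇒(a). For $F$ on $[0,1]$, we have $S_{1/\alpha}(F)\ge(\mu-\alpha)/(1-\alpha)=\mu-\rho(1-\mu)$. ∎

Thus the best constant in Theorem 1 is the same as the best uniform constant in Theorem 3. It remains to implement the average truthfully.

## 4. The auction

The auction has two parts. A lottery sells the item and earns the average of the low bids. The highest bidders can buy probability away from this lottery, at prices spread logarithmically above that average. Logarithmic price lotteries come from robust single-buyer pricing [3, 4].

### 4.1 Definition

Fix $t>0$, an integer $1\le K<n$, and $L>0$. Put $r=e^{-L}$. Replace each bid by $\min(v_i,t)$. By (1), a bid above $t$ pays the same as the bid $t$, so we may assume $v\in[0,t]^n$.

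Rank the bids as $v_{(1)}\ge\dots\ge v_{(n)}$, breaking ties by index. In this section, the subscript $j$ refers to rank. Let

$$y=\frac1{n-K}\sum_{j>K}v_{(j)}.$$

**The lottery.** Draw $k$ uniformly from $\{K,\dots,n-1\}$ and give the item to a uniformly chosen member of the top $k$. If the lottery is run alone, rank $j$ has allocation and payment

$$\beta_j=\frac1{n-K}\sum_{k=\max(j,K)}^{n-1}\frac1k,\qquad c_j=\frac1{n-K}\sum_{k=\max(j,K)}^{n-1}\frac{v_{(k+1)}}k.$$

Write $b=\beta_1=\dots=\beta_K\le1$. Then

$$\sum_j\beta_j=1,\qquad\sum_jc_j=y,\qquad c_j\ge by\quad(j\le K). \tag{3}$$

The last statement is Chebyshev's sum inequality.

**The purchases.** For $j\le K$, put

$$x_j=\frac{v_{(j)}-y}{t-y}\in[0,1],\qquad \ell_j=\ln_+(x_j/r)\in[0,L].$$

Here $\ln_+=\max(\ln,0)$, and $x_j=0$ if $y=t$. For $K\ge2$, let

$$g(\ell)=\frac{(K\ell-L)_+}{K-1},$$

which satisfies $0\le g(\ell)\le\ell$ on $[0,L]$. Define

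$$\pi_1=\frac{\ell_1}L,\qquad \pi_j=\frac{(\ell_j-g(\ell_1))_+}L\quad(2\le j\le K),\qquad\pi_j=0\quad(j>K).$$

The total $\Pi=\sum_j\pi_j$ is at most 1. This is clear for $K=1$, and for $K\ge2$,

$$L\Pi\le K\ell_1-(K-1)g(\ell_1)\le L.$$

**The allocation.** Rank $j$ receives the item with probability

$$q_j=\pi_j+(1-\Pi)\beta_j=(1-b)\pi_j+\theta_j\beta_j,\qquad\text{where }\theta_j=1-\Pi+\pi_j. \tag{4}$$

These probabilities sum to 1. Payments are given by (1).

The case $K=1$ already gives the exponential rate. Larger $K$ is needed only for the sharp constant.

### 4.2 Truthfulness

**Lemma 6.** Fix the other bids. A bidder's own $\pi$, $\theta$ and $\beta$ are nondecreasing in his bid $s$. Hence (4) defines a mechanism.

*Proof.* For a fixed sorted bid vector, $\pi_j$, $\theta_j$ and $\beta_j$ are nonincreasing in $j$. So moving up in rank at a tie cannot lower them. It suffices to consider a closed interval of bids $s$ on which $s=v_{(j)}$ for a fixed $j$.

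Suppose $j\le K$. Then $y$ is fixed and $\pi_j$ is nondecreasing in $s$. Every other $\pi_k$ is constant if $j\ge2$ and nonincreasing if $j=1$. So $\theta_j$ is nondecreasing.

Suppose $j>K$. Then $\pi_j=0$, the top $K$ bids are fixed, and $y$ rises with $s$. We must show that $\Pi$ does not rise. We may assume that $y<v_{(1)}$ after the increase, since otherwise the new $\Pi$ is 0.

As $x_1$ is nonincreasing in $y$, the number $\ell_1$ falls by some $\Delta\ge0$. This finishes the case $K=1$. For $2\le k\le K$,

$$L\pi_k=\big(L+\ln x_k-g(\ell_1)\big)_+.$$

If $x_k$ ends at 0, so does $\pi_k$. Otherwise note that $x_k/x_1=(v_{(k)}-y)/(v_{(1)}-y)$ is nonincreasing in $y$. So $\ln x_k$ falls by at least as much as $\ln x_1$, and therefore by at least $\Delta$. Meanwhile $g(\ell_1)$ falls by at most $K\Delta/(K-1)$.

Thus each of the $K-1$ terms $L\pi_k$ rises by at most $\Delta/(K-1)$, while $L\pi_1$ falls by $\Delta$. ∎

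### 4.3 Revenue

**Lemma 7.** Let $\eta=0$ if $K=1$, and $\eta=Ke^{1-L/(2K)}$ if $K\ge2$. Then

$$R\ge y+\frac{(1-b)(t-y)}L\Big((1-\eta)\sum_{j\le K}x_j-Kr\Big)_+. \tag{5}$$

*Proof.* Formula (1) is linear in the allocation, so we treat the terms $\theta_j\beta_j$ and $(1-b)\pi_j$ of (4) separately.

*Step 1: the lottery.* Since $\theta$ is nondecreasing in the bidder's own bid, the term $\theta_j\beta_j$ yields a payment of at least $\theta_jc_j$. By (3),

$$\sum_j\theta_jc_j=(1-\Pi)y+\sum_j\pi_jc_j\ge y-(1-b)\Pi y. \tag{6}$$

If $y=t$, then $\Pi=0$ and we are done. Assume $y<t$.

*Step 2: the purchases.* Suppose that the bidder of rank $j\le K$ lowers his bid to $s$, and put $u=(s-y)/(t-y)$. Write $g_k=g(\ell_k)$ when $K\ge2$.

If $s<v_{(K+1)}$, his $\pi$ is zero. In particular this holds for $s<y$. If $s>v_{(K+1)}$, then $y$ is unchanged and, apart from ties, his $L\pi$ equals

- $\ln_+(u/(re^{g_1}))$ if $j\ge2$;
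- $\ln_+(u/(re^{g_2}))$ if $j=1$, $K\ge2$ and $u<x_2$;
- $\ln_+(u/r)$ otherwise.

For $y\le s\le v_{(K+1)}$, these expressions are upper bounds almost everywhere. Now use the identity

$$\int_0^x\big(\ln_+(x/a)-\ln_+(u/a)\big)\,du=(x-a)_+\qquad(a>0).$$

It shows that (1), applied to $\pi$, gives at least $y\pi_j+(t-y)m_j/L$, where

$$m_1=(x_1-r)_++D,\qquad m_j=(x_j-re^{g_1})_+\quad(2\le j\le K).$$

Here $D=0$ if $K=1$. For $K\ge2$,

$$D=\int_0^{x_2}\min\{\ln_+(u/r),\,g_2\}\,du=g_2x_2-r(e^{g_2}-1).$$

We have $D\ge0$. We also have $D\ge(g_2-1)x_2$, because $re^{g_2}\le x_2$ whenever $g_2>0$.

Multiplying these payments by $1-b$ and adding (6) gives

$$R\ge y+\frac{(1-b)(t-y)}L\sum_{j\le K}m_j.$$

*Step 3: the remaining loss.* Since $m_j\ge0$, it suffices to prove

$$\sum_{j\le K}(x_j-m_j)\le Kr+\eta x_1. \tag{7}$$

This is clear for $K=1$. For $K\ge2$, the left side is at most

$$r+(K-1)\min(x_2,re^{g_1})-D.$$

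If $g_1=0$, this is at most $Kr$. If $g_2\ge K$, it is at most $r$.

In the remaining case, $g_1>0$ and $g_2<K$. Put $z=\min(\ell_2,g_1)$. From $g_2<K$ we get $z\le L/K+K$. From $g_1>0$ we get $x_1=re^{\ell_1}$ and $K\ell_1=L+(K-1)g_1\ge L+(K-1)z$. Therefore

$$\ell_1-z\ge\frac{L-z}K\ge\frac L{2K}-1.$$

It follows that $\min(x_2,re^{g_1})\le re^z\le x_1e^{1-L/(2K)}$, which proves (7). ∎

### 4.4 Proof of inequality (2)

We use the two relations

$$\bar v=y+\frac{t-y}n\sum_{j\le K}x_j,\qquad (n-K)(t-y)\le n(t-\bar v).$$

Suppose that $L=(1-\eta_0)\,n(1-b)>0$ with $\eta\le\eta_0<1$. Then (5) gives

$$R\ge\bar v-\rho\,(t-\bar v),\qquad\rho=\frac{Ke^{-L}}{(n-K)(1-\eta_0)}. \tag{8}$$

This is (2) with constant $\rho$.

First take $K=1$ and $\eta_0=0$. Then $b=H_{n-1}/(n-1)<1$ for $n\ge3$, and (8) gives $\rho=\bar\rho_n$.

Next take $K=\lfloor\sqrt n\rfloor$ and $\eta_0=n^{-2}$. Then

$$nb=\frac n{n-K}\sum_{k=K}^{n-1}\frac1k=\ln\frac nK+O(n^{-1/2}\log n),\qquad L=n-nb+O(1/n).$$

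In particular $L/K\sim\sqrt n$, so $\eta\le\eta_0$ for large $n$. Now (8) gives $\rho=(1+O(n^{-1/2}\log n))e^{-n}$.

Let $\rho_n$ be the smaller of the available constants. This proves Theorem 1 except for its last sentence, which is proved in §5.1.

## 5. No mechanism does better

The hard instances are built from independent equal-revenue variables, a standard tool in robust pricing [1, 3, 4]. We add common random shifts so that they fit inside a prescribed marginal.

**Lemma 8.** Let $y\ge0$ and $v_i=y+Z_i$, where the $Z_i$ are independent copies of $Z\ge0$. Suppose that $z\,\mathbb P(Z\ge z)\le d$ for all $z$. Then every mechanism has $\mathbb ER\le y+nd$.

*Proof.* Fix $v_{-i}$. Let $Q(z)=q_i(y+z,v_{-i})$ and $\tau(u)=\inf\{z\ge0:Q(z)\ge u\}$. By (1),

$$p_i-yq_i\le\int_0^{Z_i}\big(Q(Z_i)-Q(s)\big)\,ds=\int_0^{Q(Z_i)}\tau(u)\,du.$$

Since $u\le Q(Z_i)$ implies $Z_i\ge\tau(u)$, the right side has expectation at most $d$. Sum over $i$ and use $\sum_iq_i\le1$. ∎

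With interim allocations and payments, the same proof applies to Bayesian incentive compatible, interim individually rational mechanisms.

**Lemma 9.** Suppose that $G_0$ has all marginals equal to $F_0$, and that $\kappa F_0\le F$ as measures, with $\kappa>0$. Then some $G$ with marginals $F$ satisfies

$$\mu-\mathbb E_GR\ge\kappa\,\mathbb E_{G_0}(\bar v-R)$$

for every mechanism.

*Proof.* Add to $\kappa G_0$ the image of $F-\kappa F_0$ under $x\mapsto(x,\dots,x)$. On the diagonal, $R\le\bar v$. ∎

### 5.1 Known mean

Let $X$ take values in $[e^{-n},1]$, with $\mathbb P(X\ge x)=e^{-n}/x$ there. Then $\mathbb EX=(n+1)e^{-n}$. For $0\le y<t$, let $v_i=y+(t-y)X_i$ with independent copies $X_i$ of $X$. Lemma 8 gives

$$\mathbb E(\bar v-R)\ge(t-y)e^{-n}. \tag{9}$$

Take $t=1$ and choose $y\in[0,\mu]$ so that the mean is $\mu$. This gives the first inequality of Theorem 2, also for Bayesian mechanisms. The second inequality follows by taking expectations in (2).

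The same instance, rescaled, forces $\rho\ge e^{-n}$ in (2). It also forces $\rho\ge e^{-n}$ in Proposition 5(a). This completes Theorems 1 and 2 and, by Proposition 5, the first two assertions of Theorem 3.

### 5.2 Known smooth marginal

The function $\Lambda_F$ is concave, vanishes at 0, and increases near 0. Hence $\Lambda_F(\alpha_n)\sim\Lambda_F(e^{-n})$ whenever $\alpha_n\sim e^{-n}$. So the first assertion of Theorem 3 gives

$$\mu-V_n(F)\le(1+o(1))\Lambda_F(e^{-n}).$$

We prove the reverse inequality. Fix a small $\varepsilon>0$. Choose a continuous function $0\le\chi\le1$, compactly supported in the open interval on which $f$ is given, with $\int(1-\chi)f\le\varepsilon$. Put

$$h=\frac{\chi f}{\int\chi f},\qquad\kappa=(1-\varepsilon)\int\chi f,$$

so that $\kappa h\le(1-\varepsilon)f$. Let $Y$ have density $h$. All auxiliary random variables below are independent.

**Type (B).** Let $T$ be uniform on a compact interval inside $(\omega-\varepsilon,\omega)$ that lies to the right of the support of $h$. Let $G_0$ be the law of

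$$v_i=Y+(T-Y)X_i,\qquad i=1,\dots,n.$$

Given $X_i=\xi$, the density of $(1-\xi)Y+\xi T$ is bounded uniformly in $\xi$, because one of the two coefficients is at least $\frac12$. This density converges uniformly to $h$ as $\xi\to0$. Since $X_i\to0$ in probability, the marginal density of $G_0$ converges uniformly to $h$.

These marginals are all supported in one compact subinterval of $(\omega_0,\omega)$, on which $f$ is bounded away from zero. Hence $\kappa F_0\le F$ for large $n$. Apply (9) conditionally on $(Y,T)$, and then Lemma 9:

$$e^n\big(\mu-V_n(F)\big)\ge\kappa\,\mathbb E(T-Y)\ge(1-\varepsilon)\int(\omega-\varepsilon-y)\chi(y)f(y)\,dy.$$

The right side tends to $\omega-\mu$ as $\varepsilon\to0$. Since $\Lambda_F(\alpha)\sim(\omega-\mu)\alpha$ as $\alpha\to0$, this case is complete.

**Type (U).** Write $\bar F=1-F$, and let $B$ be an upper bound for the support of $h$. The tail assumption gives $\bar F(x)\le xf(x)/(p-1)$ for large $x$. So we can fix $z_0$ such that, on $[z_0,\infty)$, the function $z^2f(z)$ is nonincreasing and

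$$\bar F(z+B)\le zf(z+B),\qquad (1+B/z)^2\le\frac1{1-\varepsilon}. \tag{10}$$

Define $s$ by $\bar F(s)=e^{-n}$, and put $w=s-B$ and $d=we^{-n}$. As $n\to\infty$, we have $w\to\infty$. We also have $d\to0$, because $F$ has finite mean. Take $n$ so large that $0<d<z_0<w$, and define $Z$ by

$$\mathbb P(Z\ge z)=\begin{cases}\min(1,d/z),&0<z\le w,\\ \bar F(z+B),&z>w.\end{cases}$$

Let $G_0$ be the law of $v_i=Y+Z_i$, with independent copies $Z_i$ of $Z$.

By (10), $z\bar F(z+B)$ is nonincreasing for $z\ge w$. So $z\,\mathbb P(Z\ge z)\le d$ for all $z$. Also $\mathbb EZ=(n+1)d+\int_s^\infty\bar F$. Lemma 8, applied conditionally on $Y$, gives

$$\mathbb E_{G_0}(\bar v-R)\ge d+\int_s^\infty\bar F=\Lambda_F(e^{-n})+(\mu-B)e^{-n}. \tag{11}$$

We next check that $\kappa F_0\le F$. Let $f_Z$ be the density of $Z$. For $z_0\le z\le w$,

$$f_Z(z)=\frac{w\bar F(s)}{z^2}\le\frac{s^2f(s)}{z^2}\le\frac{(z+B)^2f(z+B)}{z^2}\le\frac{f(z+B)}{1-\varepsilon}.$$

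The final bound also holds for $z>w$. Since $f$ is nonincreasing on $[z_0,\infty)$, the marginal density at any $x\ge z_0+B$ satisfies

$$\mathbb Ef_Z(x-Y)\le\frac{f(x)}{1-\varepsilon}\le\frac{f(x)}\kappa.$$

The rest of the marginal's support lies in a fixed compact subinterval of $(\omega_0,\infty)$. There the marginal density $\mathbb Eh(x-Z)$ converges uniformly to $h$, because $Z\to0$ in probability. Thus $\kappa F_0\le F$ for large $n$.

Finally, $\kappa\ge(1-\varepsilon)^2$ and $e^n\Lambda_F(e^{-n})\to\infty$. Lemma 9 and (11) give

$$\liminf_{n\to\infty}\frac{\mu-V_n(F)}{\Lambda_F(e^{-n})}\ge(1-\varepsilon)^2.$$

Letting $\varepsilon\to0$ completes the proof of Theorem 3. ∎

### 5.3 Proof of Theorem 4

A standard mechanism collects payments only from highest bidders. By the proof of Lemma 8 with $y=0$, a bidder facing fixed opposing bids pays in expectation at most the best posted-price revenue.

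**Part 1.** Choose $0<\delta\le a$ and $\varphi>0$ with $f\ge\varphi$ on $[a,a+2\delta]$. Let $Y$ be uniform on $[a,a+\delta]$, and let $\xi$ be independent and uniform on $[0,\delta]$. Give one uniformly chosen bidder the value $Y+\xi$, and give all others the value $Y$.

For $0\le z\le\delta$ we have $(Y+z)(1-z/\delta)\le Y$. So, conditionally on $Y$, a standard mechanism earns at most $Y$. Hence $\mathbb E(\bar v-R)\ge\delta/(2n)$. The marginal density is at most $1/\delta$, so Lemma 9 applies with $\kappa=\varphi\delta$. Take $c_F=\varphi\delta^2/2$.

**Part 2.** We use Che's distribution [6]. Choose $a\in(0,1)$ with $\mu=a+\frac an\ln\frac1a$. One uniformly chosen bidder has $\mathbb P(v\ge x)=a/x$ on $[a,1]$, and the others have value $a$. A standard mechanism earns at most $a$.

By Theorem 2, it suffices to show that $\mu-\bar\rho_n(1-\mu)>a$. This is equivalent to

$$\frac{a\ln(1/a)}{1-a}>\frac{n\bar\rho_n}{1+\bar\rho_n}.$$

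Since $\mu\ge\frac12>\frac4{3e}$, we have $a>1/e$. The left side increases in $a$, so it exceeds $1/(e-1)>0.58$. For $n=3$, the right side is below $0.574$. For $n\ge4$, it is at most $5ne^{-n}<0.37$. ∎

## 6. Two further consequences

Some smoothness is needed in Theorem 3, because for discrete marginals the shortfall eventually vanishes.

**Corollary 10.** Let $F$ have finite support in $[0,t]$, with support points at least $\gamma>0$ apart. If $n\ge3$ and $20n^3e^{-n}\le(\gamma/t)^2$, then $V_n(F)=\mu$.

*Proof.* Take $K=1$ and $L=n(1-b)/2$. Then $r^2=(n-1)\bar\rho_n\le5ne^{-n}$, so $2rt\le\gamma/n$. By (5),

$$R\ge y+\tfrac2n\big(v_{(1)}-y-rt\big)_+.$$

On the support, $v_{(1)}-y$ is either 0 or at least $\gamma/(n-1)$. In both cases $R\ge y+(v_{(1)}-y)/n=\bar v$. ∎

The guarantee also extends to asymmetric markets.

**Corollary 11.** Suppose that the bidders fall into finitely many groups, each with at least $n\ge3$ members. Let group $k$ have marginal distribution function $F_k$, with finite mean, and let $F_*=\min_kF_k$. Then the optimal guarantee lies between $S_{1+1/\rho_n}(F_*)$ and the mean of $F_*$. For values in $[0,1]$, these bounds differ by at most $\rho_n$.

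*Proof.* Under the comonotone coupling, the highest value has law $F_*$. This gives the upper bound.

For the lower bound, run the allocation rule of Theorem 1 among the $n$ highest bidders. Compared with the rule he would face against his $n-1$ highest opponents, each bidder's allocation is set to zero below a threshold. So the rule remains monotone, and by (1) the payments of the top $n$ bidders do not fall. Thus (2) holds for the top $n$ bids.

For each $s$, the fraction of those bids that are at most $s$ is no larger than the corresponding fraction among any fixed $n$ bidders. Its expectation is therefore at most $F_*(s)$. Integrating over $s\in[0,t]$ gives

$$\mathbb ER\ge t-(1+\rho_n)\int_0^tF_*(s)\,ds.$$

Choose $t$ as in Proposition 5. ∎
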